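# An ℓ₀-Oracle Inequality for a Lasso, on Every Dictionary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lasso matches ℓ₀-penalization only under conditions on the correlations within the dictionary. We show that convexity is not the cause of this restriction. For any countable collection of linear models, we construct a countable dictionary whose Lasso satisfies the oracle inequality of Gaussian model selection. The leading constant is one, and the constant in front of the model weights is arbitrarily close to its optimal value 2.

Thus, for every design, a single convex penalty attains the ℓ₀ rate at all sparsity levels and all signal strengths. Convex penalties also attain the entropy rates of nonlinear models. A lower bound shows what they cannot do.

The penalty is obtained by optimal transport of the Gaussian measure. The result is an existence theorem and does not give a polynomial-time algorithm.

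**Key-words:** Lasso, convex penalties, sparsity oracle inequalities, model selection, optimal transport.

## 1 Introduction

We wish to estimate an element $f$ of a Hilbert space $\mathbb H$, observed in Gaussian noise of level $\varepsilon$, by a combination $\theta.\phi=\sum_j\theta_j\phi_j$ of the elements of a dictionary $\{\phi_1,\dots,\phi_p\}$. Two guarantees hold whatever the geometry of this dictionary. Massart and Meynet [17] proved that, if $\|\phi_j\|\le1$ and $\lambda\ge4\varepsilon(\sqrt{\ln p}+1)$, the Lasso satisfies

$$\mathbb E\|f-\hat f\|^2\le C\Big[\inf_\theta\big(\|f-\theta.\phi\|^2+\lambda\|\theta\|_1\big)+\lambda\varepsilon\Big].\tag{1.1}$$

Birgé and Massart [7] proved that a suitable ℓ₀-penalty gives the stronger bound

$$\mathbb E\|f-\hat f\|^2\le C\Big[\inf_\theta\Big(\|f-\theta.\phi\|^2+\varepsilon^2\|\theta\|_0\ln\frac{ep}{\|\theta\|_0}\Big)+\varepsilon^2\Big].\tag{1.2}$$

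In regression with $n$ observations, these are the slow rate $n^{-1/2}$ and the fast rate $n^{-1}$.

Much of the theory of convex regularization asks when (1.2) can be recovered. The Lasso and Slope recover it, up to the form of the logarithm, under restricted eigenvalue conditions [6, 4]. Modified dictionaries help when the covariance has few outlying eigenvalues [15] or when the support is random [10].

In general the answers have been negative. The Lasso can be stuck at the slow rate [13], and it must pay a compatibility constant [3]. Changing to another coordinate-separable penalty does not help [23], nor does a linear change of basis [14]. The estimators known to satisfy (1.2) on every dictionary come from model selection or from aggregation [7, 16, 12, 19]. They are not obtained by adding a convex function of the fitted value to the least squares criterion.

This leaves a basic question: can *any* convex penalty, chosen with knowledge of the dictionary, achieve (1.2)? We prove that one can. More generally, consider linear models $S_m$ of dimensions $D_m$, with weights satisfying $\sum_m e^{-x_m}\le1$. For every $K>1$, there is a dictionary $\mathcal D^*$ whose Lasso satisfies

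$$\mathbb E\|f-\hat f\|^2\le\inf_m\Big[d^2(f,S_m)+\varepsilon^2\big(2Kx_m+c_KD_m\big)\Big]\quad\text{for all }f\in\mathbb H,\tag{1.3}$$

where $c_K$ depends only on $K$. Massart and Meynet analyzed the Lasso by treating it as a model selection procedure. Inequality (1.3) goes in the opposite direction: Gaussian model selection can be carried out by one Lasso.

We do not claim that this Lasso can be computed quickly. Computational obstructions to (1.2) are studied in [22, 9], and our theorem is compatible with them. It shows that no obstruction to (1.2) can be derived from convexity alone.

Section 2 fixes the framework and Section 3 states the main theorem. Section 4 applies it to sparse estimation and exact recovery. Section 5 contains the lower bounds, and Section 6 treats nonlinear models and neural networks. Section 7 explains the idea of the construction and states the general theorem behind all the upper bounds. Proofs are in Section 8.

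## 2 Models and notations

### 2.1 General framework and statistical problem

Let $\mathbb H$ be a separable Hilbert space. Let $W$ be an isonormal process, that is, a centered Gaussian process with $\mathbb E[W(u)W(v)]=\langle u,v\rangle$. We observe

$$Y(u)=\langle f,u\rangle+\varepsilon W(u),\qquad u\in\mathbb H .$$

This covers the white noise model. It also covers fixed design regression with $n$ observations and noise variance $\sigma^2$, for which $\|\cdot\|$ is the empirical norm and $\varepsilon=\sigma/\sqrt n$.

We only evaluate $W$ on subspaces of countable dimension. On such a subspace we use a version of $W$ that is linear.

### 2.2 Penalized least squares estimators

Set $\gamma(u)=-2Y(u)+\|u\|^2$. Let $V$ be a convex subset of a subspace of countable dimension, let $\Psi:V\to\mathbb R$ be convex, and let $\lambda>0$.

If $\gamma+\lambda\Psi$ is bounded below on $V$, strong convexity forces all its minimizing sequences to converge to one point of $\mathbb H$. This point is the *penalized estimator* $\hat f$. It is the usual minimizer whenever one exists.

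For a countable dictionary $\mathcal D=\{\phi_j\}$ and $u$ in its linear span, put

$$\|u\|_{\mathcal L_1(\mathcal D)}=\inf\{\|\theta\|_1:\ u=\theta.\phi,\ \theta\text{ finitely supported}\}.$$

The *Lasso over $\mathcal D$* is the penalized estimator associated with this seminorm. The elements of $\mathcal D$ need not have equal norms, so weights are allowed.

## 3 The Lasso for a collection of linear models

### 3.1 The models and their complexities

Let $(S_m)_{m\in\mathcal M}$ be a finite or countable family of linear subspaces of $\mathbb H$, of finite dimensions $D_m$. Let the weights $x_m$ satisfy

$$\sum_{m\in\mathcal M}e^{-x_m}\le1.\tag{3.1}$$

For $K>1$, define

$$c_K=1+K\ln\frac K{K-1},\qquad\kappa_m=2Kx_m+c_KD_m.\tag{3.2}$$

For instance, $K=2$ gives $\kappa_m\le4x_m+3D_m$.

### 3.2 The oracle inequality

**Theorem 3.1.** *There is a countable dictionary $\mathcal D^*\subset\bigcup_mS_m$, depending only on the models, the weights and $K$, with the following property. For all $\varepsilon>0$, $\lambda\ge2\varepsilon$ and $f\in\mathbb H$, the Lasso over $\mathcal D^*$ is almost surely well defined, and*

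$$\mathbb E\|f-\hat f\|^2\le\inf_m\Big[d^2(f,S_m)+\frac{\lambda^2}4\kappa_m\Big].\tag{3.3}$$

*Moreover, for every $z>0$, with probability at least $1-e^{-z}$,*

$$\|f-\hat f\|^2\le\inf_m\Big[d^2(f,S_m)+\frac{\lambda^2}4\big(\sqrt{\kappa_m}+\sqrt{2z}\big)^2\Big].\tag{3.4}$$

**Remark 3.2.**

1. No assumption is made on the relative position of the models or on the size of $f$. The estimator does not depend on the confidence level $z$.

2. The penalty has the form of a latent group Lasso. It is the infimum of $\sum_iN(h_i)$ over decompositions $u=\sum_ih_i$ into elements of the models, for a certain seminorm $N$. The difficulty lies in choosing $N$ on all models at once. Convex regularizers tailored to a low-dimensional model are studied, by other methods, in [11, 21].

3. The exponential weights of Leung and Barron [16] have remainder $\varepsilon^2(4x_m+D_m)$. With $\lambda=2\varepsilon$, our constant in front of $x_m$ can be brought arbitrarily close to 2, at the price of a larger constant in front of $D_m$.

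## 4 Sparse estimation on arbitrary dictionaries

### 4.1 Finite dictionaries

**Corollary 4.1.** *Let $\phi_1,\dots,\phi_p\in\mathbb H$ be arbitrary and let $K>1$. There is a countable dictionary in their span whose Lasso, with $\lambda=2\varepsilon$, satisfies for all $f$*

$$\mathbb E\|f-\hat f\|^2\le\inf_\theta\Big[\|f-\theta.\phi\|^2+\varepsilon^2\|\theta\|_0\Big(2K\ln\frac{3ep}{\|\theta\|_0}+c_K\Big)\Big]+2K\varepsilon^2\ln2 .$$

The second term in the bracket is zero when $\theta=0$. This is (1.2), with leading constant one.

### 4.2 Infinite countable dictionaries

**Corollary 4.2.** *Let $(\phi_j)_{j\ge1}$ be a finite or countable dictionary with $\|\phi_j\|\le1$, and set $\tau_j=\varepsilon\sqrt{3+8\ln(j+1)}$. There is a countable dictionary in its span whose Lasso, with $\lambda=2\varepsilon$, satisfies for all $f$*

$$\mathbb E\|f-\hat f\|^2\le\inf_\theta\Big[\|f-\theta.\phi\|^2+2\sum_j\min\big(\tau_j^2,\tau_j|\theta_j|\big)\Big]+3\varepsilon^2,$$

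*where $\theta$ ranges over finitely supported sequences.*

**Remark 4.3.** For $0<q\le1$ we have $\min(\tau^2,\tau|t|)\le\tau^{2-q}|t|^q$. One convex estimator therefore satisfies an ℓ_q-oracle inequality for every $q\in[0,1]$.

The case $q=1$ gives the risk bound (1.1) simultaneously for all truncations $\{\phi_1,\dots,\phi_p\}$. The selected Lasso of [17] obtains such a bound through an additional ℓ₀-penalized selection step, which is not needed here.

### 4.3 Exact recovery

**Corollary 4.4.** *Let $\mathbb H=\mathbb R^n$ with its Euclidean structure, and let $\mathcal D^*$ be the dictionary constructed for Theorem 3.1. Let $h\in S_m$, and let $A$ be an $M\times n$ matrix with independent standard Gaussian entries. If*

$$M\ge1+\big(\sqrt{\kappa_m}+\sqrt{2z}\big)^2,$$

*then, with probability at least $1-e^{-z}$, $h$ is the unique minimizer of $\|u\|_{\mathcal L_1(\mathcal D^*)}$ subject to $Au=Ah$.*

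**Remark 4.5.** Take for the $\phi_j$ the columns of $\Sigma^{1/2}$, where $\Sigma$ is any known covariance matrix. Minimizing a seminorm then recovers a $k$-sparse regression function from $O(k\ln(ep/k))$ noiseless observations with design $\mathcal N(0,\Sigma)$. For some $\Sigma$, every preconditioned Lasso needs polynomially many observations, even when $k$ is logarithmic [14].

## 5 Lower bounds

When $p/k\to\infty$, let $K$ decrease slowly to 1 in Corollary 4.1. The risk over $k$-sparse signals is then at most $(2+o(1))\,\varepsilon^2k\ln(p/k)$, for every dictionary. For orthonormal dictionaries this is the exact asymptotic minimax risk [18], so the constant 2 cannot be lowered.

For particular dictionaries, the weights may overstate the statistical difficulty. The next proposition shows that convex penalties can still be forced to pay them.

**Proposition 5.1.** *For every $L\ge1$, there is a dictionary of size $p=2^L$ such that, over the 1-sparse signals $f=t\phi_j$, $t\in\mathbb R$:*

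1. *every estimator with a convex penalty has maximal risk at least $\frac29\varepsilon^2\log_2p$;*
2. *the least squares estimator over these signals has maximal risk at most $C\varepsilon^2\ln(2\log_2p)$, with $C$ absolute.*

For this dictionary, the bound of Corollary 4.1 has the best order available to a convex penalty, although a nonconvex estimator does much better.

## 6 Nonlinear models and neural networks

Let $\mathcal N(F,r)$ be the number of balls of radius $r$ needed to cover $F$.

**Theorem 6.1.** *Let $(F_m)$ be countably many totally bounded subsets of $\mathbb H$, with weights satisfying (3.1), and let $r_m>0$. There is a convex penalty whose estimator, with $\lambda=2\varepsilon$, satisfies for all $f$*

$$\mathbb E\|f-\hat f\|^2\le\inf_m\Big[\big(d(f,F_m)+r_m\big)^2+2\varepsilon^2\big(\ln\mathcal N(F_m,r_m)+x_m\big)\Big].$$

**Remark 6.2.**

1. Every rate obtained by balancing $r^2$ against $\varepsilon^2\ln\mathcal N(F,r)$ is therefore attained by a convex penalty. The penalty here need not be a seminorm.

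2. For a finite list of candidates $h_1,\dots,h_p$, the proof gives the bound $\min_j\|f-h_j\|^2+2\varepsilon^2\ln p$.

3. On $n$ design points in $\mathbb R^d$, the Heaviside neurons considered in [17] define at most $(n+1)^{d+1}$ distinct vectors. Corollary 4.2 then provides a Lasso with remainder $O(\sigma^2kd\ln(n+1)/n)$ for networks with $k$ neurons, whatever their weights. The same estimator retains the ℓ₁ rate proved in [17].

## 7 A convex model selection theorem

For a convex function $\Psi:V\to(-\infty,+\infty]$ and a point $h$ where it is finite, define

$$\zeta(\Psi,h)=\sup_{u\in V\setminus\{h\}}\frac{\big[W(u-h)-\Psi(u)+\Psi(h)\big]_+}{\|u-h\|}.\tag{7.1}$$

Points with $\Psi(u)=+\infty$ contribute zero. In finite dimension, $\zeta(\Psi,h)$ is the distance from the noise vector to the subdifferential $\partial\Psi(h)$.

The role of this distance in convex estimation is known [1, 5, 11, 20]. We use it in the following form.

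**Lemma 7.1.** *Let $\Psi:V\to\mathbb R$ be convex, and let $h\in V$ satisfy $\mathbb E\,\zeta(\Psi,h)^2\le\kappa<\infty$. For $\lambda\ge2\varepsilon$, the penalized estimator is almost surely well defined, and*

$$\|f-\hat f\|^2\le\|f-h\|^2+\frac{\lambda^2}4Z^2,$$

*where $Z\ge0$, $\mathbb EZ^2\le\kappa$ and $\mathbb P(Z>\sqrt\kappa+\sqrt{2z})\le e^{-z}$ for all $z>0$.*

We thus need a convex function whose subdifferential is close to the noise at every point of every model.

Suppose first that the models are single points. Optimal transport of the Gaussian measure onto these points [8, 2] produces a convex function whose subdifferentials have any prescribed Gaussian masses. By concentration of measure, a set of mass $e^{-x}$ lies at mean squared distance at most $2x$ from the noise. This settles the case of points.

A linear model contains infinitely many points, and their cells cannot all have positive mass. The observation that resolves this is that the choice between points of one model depends on only $D_m$ coordinates of the noise. We pay a multiple of $D_m$ for these coordinates, and apply concentration in the remaining ones. A minimax argument then turns an average bound into a bound at every point.

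**Theorem 7.2.** *Let $(S_m)$ be a finite or countable family of affine subspaces of finite dimensions $D_m$, with weights satisfying (3.1). Let $V$ be the convex hull of their union, and define $\kappa_m$ by (3.2). There is a convex function $\Psi:V\to\mathbb R$ such that*

$$\mathbb E\,\zeta(\Psi,h)^2\le\kappa_m\qquad\text{for all }m\text{ and all }h\in S_m.\tag{7.2}$$

*If all models are points, one may take $\kappa_m=2x_m$. If all models are linear, one may take $\Psi=\|\cdot\|_{\mathcal L_1(\mathcal D^*)}$ for a countable dictionary $\mathcal D^*\subset\bigcup_mS_m$.*

## 8 Proofs

We use two classical facts about a standard Gaussian vector $G$.

- A 1-Lipschitz function of $G$ exceeds its mean by $\sqrt{2z}$ or more with probability at most $e^{-z}$.
- Talagrand's transportation inequality [24] states that $W_2^2(\mu,\nu)\le2\,\mathrm{KL}(\mu\,|\,\nu)$ when $\nu$ is the law of $G$. Applied to $\mu=\nu(\cdot\,|\,B)$, it gives

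$$\mathbb E\,d^2(G,B)\le2\ln\frac1{\mathbb P(G\in B)}.\tag{8.1}$$

We also record two properties of $\zeta$. On each finite-dimensional subspace, the quotient in (7.1) is a continuous function of the pair $(u,\Psi(u))$, and these pairs form a separable set. So $\zeta$ is a countable supremum, and by monotone convergence

$$\mathbb E\,\zeta(\Psi,h)^2=\sup_{F\subset V\setminus\{h\}\text{ finite}}\mathbb E\max_{u\in F}\frac{[W(u-h)-\Psi(u)+\Psi(h)]_+^2}{\|u-h\|^2}.\tag{8.2}$$

Moreover, $\zeta(\Psi,h)$ is nonnegative and convex in $\Psi$, and likewise in $W$. The same therefore holds for its square.

### 8.1 Oracle inequalities

#### 8.1.1 Proof of Lemma 7.1

Put $a=2\varepsilon/\lambda\le1$, and let $Z$ be the quantity (7.1) with $aW$ in place of $W$. If $W'$ is an independent copy of $W$, then $aW$ is the conditional expectation, given $W$, of the isonormal process $aW+\sqrt{1-a^2}\,W'$. Jensen's inequality gives $\mathbb EZ^2\le\kappa$. Each quotient defining $Z$ is 1-Lipschitz in the noise, so Gaussian concentration gives the tail bound.

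Let $J=\gamma+\lambda\Psi$. For $u\in V$,

$$\begin{aligned}J(u)-J(h)&=\|u-f\|^2-\|h-f\|^2-\lambda\big[aW(u-h)-\Psi(u)+\Psi(h)\big]\\&\ge\|u-f\|^2-\|h-f\|^2-\lambda Z\|u-h\|.\end{aligned}\tag{8.3}$$

Hence $J$ is almost surely bounded below.

Let $(u_i)$ be a minimizing sequence, with limit $\hat f$. For $0<t<1$,

$$\inf J\le J\big((1-t)u_i+th\big)\le(1-t)J(u_i)+tJ(h)-t(1-t)\|u_i-h\|^2.$$

Letting $i\to\infty$ and then $t\to0$ gives $\inf J+\|\hat f-h\|^2\le J(h)$. Together with (8.3) applied to $u_i$, this yields

$$\|\hat f-f\|^2\le\|h-f\|^2+\lambda Z\|\hat f-h\|-\|\hat f-h\|^2\le\|h-f\|^2+\frac{\lambda^2}4Z^2.\qquad\square$$

#### 8.1.2 Proof of Theorem 7.2

Let $U=\bigcup_mS_m$. By (3.1), only finitely many $\kappa_m$ lie below any given level. For $h\in U$ we can therefore choose a model $m(h)$ that contains $h$ and has the smallest complexity. Write $\kappa(h)=\kappa_{m(h)}$.

For a finite set $T\subset U$, let $\mathcal C_T$ be the set of convex functions that are finite on the convex hull of $T$ and equal to $+\infty$ elsewhere.

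**Lemma 8.1.** *Let $T\subset U$ be finite, and let $\pi$ be a probability on $T$ with positive entries. There is $\Psi\in\mathcal C_T$ such that*

$$\sum_{h\in T}\pi_h\,\mathbb E\,\zeta(\Psi,h)^2\le\sum_{h\in T}\pi_h\,\kappa(h).$$

*Proof.* Let $E$ be a finite-dimensional subspace containing the models $S_{m(h)}$, $h\in T$. On $E$ we have $W(u)=\langle g,u\rangle$ for a standard Gaussian vector $g$ of $E$.

*Construction of the cells.* For $b\in\mathbb R^T$, consider

$$\Gamma(b)=\mathbb E\max_{h\in T}\big(\langle g,h\rangle-b_h\big)+\sum_h\pi_hb_h.$$

This function is unchanged when a constant is added to $b$. If $\min_hb_h=0$, then $\Gamma(b)\ge\sum_h\pi_hb_h$. So $\Gamma$ attains its minimum at some $b$. Define the closed sets

$$A_h=\big\{v\in E:\ \langle v,h\rangle-b_h\ge\langle v,h'\rangle-b_{h'}\text{ for all }h'\in T\big\}.$$

Ties have probability zero, so $\Gamma$ is differentiable, with $\partial\Gamma/\partial b_h=\pi_h-\mathbb P(g\in A_h)$. At the minimum, $\mathbb P(g\in A_h)=\pi_h$.

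Define $\Psi\in\mathcal C_T$ by

$$\Psi(u)=\min\Big\{\sum_h\alpha_hb_h:\ \alpha_h\ge0,\ \sum_h\alpha_h=1,\ \sum_h\alpha_hh=u\Big\}.$$

Then $\Psi(h)\le b_h$. For $v\in A_h$ we have $b_{h'}\ge b_h+\langle v,h'-h\rangle$ for all $h'\in T$, and therefore $\Psi(u)\ge\Psi(h)+\langle v,u-h\rangle$ for all $u$. By the Cauchy–Schwarz inequality,

$$\zeta(\Psi,h)\le d(g,A_h).\tag{8.4}$$

*The cells of one model.* Fix $m$ such that $T_m=\{h\in T:m(h)=m\}$ is not empty, and let $B=\bigcup_{h\in T_m}A_h$. Write $v\in E$ as $(s,w)$, where $s$ is its component in the direction space of $S_m$ and $w$ is the orthogonal component. Decompose $g=(g_1,g_2)$ in the same way. Let $\nu_m$ be the law of $g_1$, and put

$$B^s=\{w:(s,w)\in B\},\qquad a_m(s)=\mathbb P(g_2\in B^s).$$

Differences of points of $T_m$ lie in the direction space of $S_m$. The maximizer of $\langle v,h\rangle-b_h$ over $h\in T_m$ therefore depends only on $s$. It is unique for $\nu_m$-almost every $s$, and we call it $h(s)$.

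For such an $s$, the slice of $A_{h(s)}$ above $s$ is $B^s$, and the other cells indexed by $T_m$ have empty slices. This has two consequences. First,

$$\pi_h=\int\mathbf 1_{\{h(s)=h\}}\,a_m(s)\,d\nu_m(s),\qquad h\in T_m.$$

Second, when $a_m(s)>0$, inequality (8.1) gives

$$\mathbb E\,d^2(g,A_{h(s)})\le\mathbb E\|g_1-s\|^2+\mathbb E\,d^2(g_2,B^s)\le D_m+\|s\|^2+2\ln\frac1{a_m(s)}.$$

Combining the two, with the integrand equal to zero where $a_m$ vanishes,

$$\sum_{h\in T_m}\pi_h\,\mathbb E\,d^2(g,A_h)\le\int a_m(s)\Big[D_m+\|s\|^2+2\ln\frac1{a_m(s)}\Big]d\nu_m(s).\tag{8.5}$$

*Summation over the models.* The function

$$\varrho_m(s)=(1-1/K)^{D_m/2}\exp\big(\|s\|^2/(2K)\big)$$

is a probability density with respect to $\nu_m$, and $D_m+\|s\|^2=c_KD_m+2K\ln\varrho_m(s)$. Since $a_m\le1$ and $K>1$, the bracket in (8.5) is at most

$$\kappa_m+2K\ln\frac{e^{-x_m}\varrho_m(s)}{a_m(s)}.$$

We now use the inequality $a\ln(y/a)\le y-a$ and the identity $\int a_m\,d\nu_m=\pi(T_m)$. Summing (8.5) over $m$ gives

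$$\sum_{h\in T}\pi_h\,\mathbb E\,d^2(g,A_h)\le\sum_{h\in T}\pi_h\kappa(h)+2K\Big(\sum_me^{-x_m}-1\Big).$$

The last term is nonpositive by (3.1), and (8.4) completes the proof.

If all models are points, then $s=0$, and the same computation holds with $K=1$, $\varrho_m=1$ and $\kappa_m=2x_m$. $\square$

**Lemma 8.2.** *For every finite $T\subset U$ and every $\delta>0$, there is $\Psi\in\mathcal C_T$ such that $\mathbb E\,\zeta(\Psi,h)^2\le\kappa(h)+\delta$ for all $h\in T$.*

*Proof.* Let $R$ be the set of vectors $r\in\mathbb R^T$ for which some $\Psi\in\mathcal C_T$ satisfies $\mathbb E\,\zeta(\Psi,h)^2\le r_h$ for all $h\in T$. This set is convex, since $\zeta^2$ is convex in $\Psi$. It is not empty by Lemma 8.1, it consists of nonnegative vectors, and it is stable under increasing coordinates.

Suppose that $(\kappa(h)+\delta)_{h\in T}\notin R$. The separation theorem then provides a probability $\pi$ on $T$ such that

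$$\sum_h\pi_hr_h\ge\sum_h\pi_h\kappa(h)+\delta\qquad\text{for all }r\in R.$$

For $0<\eta<1$, apply Lemma 8.1 to $\pi^\eta=(1-\eta)\pi+\eta/|T|$. We obtain $r\in R$ with

$$(1-\eta)\sum_h\pi_hr_h\le\sum_h\pi^\eta_h\,\kappa(h).$$

For small $\eta$ this contradicts the previous inequality. $\square$

*Passage to all points.* Fix $h_0\in U$, and set $\ell(h)=\sqrt{\kappa(h)+1}$. Let $X$ be the set of convex functions $\Psi:V\to(-\infty,+\infty]$ such that

$$\Psi(h_0)=0,\qquad\Psi(u)\ge-\ell(h_0)\|u-h_0\|\quad\text{for all }u\in V.$$

By Tychonoff's theorem, $X$ is compact for pointwise convergence. For $h\in U$ and $0<\delta\le1$, define

$$X(h,\delta)=\big\{\Psi\in X:\ \Psi(h)\le\ell(h)\|h-h_0\|,\quad\mathbb E\,\zeta(\Psi,h)^2\le\kappa(h)+\delta\big\}.$$

This set is closed. Indeed, the first condition is closed, and under it each expectation on the right of (8.2) is continuous in $\Psi$, by dominated convergence.

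Finitely many of these sets always intersect. To see this, apply Lemma 8.2 to the set $T$ formed by the points involved and $h_0$, with the smallest $\delta$ involved. Subtract a constant so that $\Psi(h_0)=0$. For $h\in T$, definition (7.1) gives

$$\Psi(u)\ge\Psi(h)+W(u-h)-\zeta(\Psi,h)\|u-h\|.$$

Taking expectations yields $\Psi(u)\ge\Psi(h)-\ell(h)\|u-h\|$. The choices $h=h_0$ and $u=h_0$ give the two required bounds on $\Psi$.

By compactness, some $\Psi$ belongs to every $X(h,\delta)$. It is finite on $U$, hence on $V$ by convexity, and it satisfies (7.2).

*Linear models.* Here $V$ is a vector space, and we take $h_0=0$. For $t>0$, put $\Psi_t(u)=\Psi(tu)/t$. A change of variable in (7.1) shows that

$$\zeta(\Psi_t,h)=\zeta(\Psi,th).$$

Since each model is invariant under dilations, $\Psi_t$ also satisfies (7.2).

By convexity, $\Psi_t(u)$ is nondecreasing in $t$. It is at most $\ell(u)\|u\|$ for $u\in U$. By convexity again, it is bounded in $t$ for every $u\in V$. So $\Psi_t$ converges pointwise, as $t\to\infty$, to a finite, convex and positively homogeneous function $N_0$. By (8.2), $N_0$ satisfies (7.2).

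The function $u\mapsto N_0(-u)$ satisfies (7.2) as well, because $W$ and the models are symmetric. By convexity of $\zeta^2$, so does the seminorm

$$N(u)=\tfrac12\big(N_0(u)+N_0(-u)\big).$$

Finally, fix a basis in each $S_m$. Let $\mathcal D^*$ consist of the points $v\in S_m$, $m\in\mathcal M$, that have rational coordinates and satisfy $N(v)\le1$.

The triangle inequality gives $\|u\|_{\mathcal L_1(\mathcal D^*)}\ge N(u)$ on $V$. If $h\in S_m$ and $r>N(h)$, then $h/r$ is interior to $\{v\in S_m:N(v)\le1\}$, so it is a convex combination of elements of $\mathcal D^*$. Hence $\|h\|_{\mathcal L_1(\mathcal D^*)}=N(h)$ on $U$.

It follows from (7.1) that $\zeta(\|\cdot\|_{\mathcal L_1(\mathcal D^*)},h)\le\zeta(N,h)$ for $h\in U$. This completes the proof of Theorem 7.2. $\square$

#### 8.1.3 Proofs of Theorems 3.1 and 6.1

For Theorem 3.1, take the dictionary given by Theorem 7.2. The infima in (3.3) and (3.4) are attained, because only finitely many $\kappa_m$ lie below any level. In each case, apply Lemma 7.1 with $h$ equal to the projection of $f$ on a minimizing model.

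For Theorem 6.1, cover each $F_m$ by $\mathcal N(F_m,r_m)$ balls of radius $r_m$. Treat each center as a model of dimension zero, with weight $x_m+\ln\mathcal N(F_m,r_m)$. These weights satisfy (3.1), and one of the centers lies within $d(f,F_m)+r_m$ of $f$. Theorem 7.2 for points and Lemma 7.1 give the result. $\square$

### 8.2 Sparse estimation

**Proof of Corollary 4.1.** For $J\subset\{1,\dots,p\}$ of size $k$, let $S_J$ be the span of $(\phi_j)_{j\in J}$, and set

$$x_J=\ln\binom pk+\ln\big((k+1)(k+2)\big).$$

Condition (3.1) holds because $\sum_{k\ge0}1/((k+1)(k+2))=1$. We have $\binom pk\le(ep/k)^k$ and $(k+1)(k+2)\le2\cdot3^k$. Therefore $x_J\le k\ln(3ep/k)+\ln2$, and the result follows from (3.3). $\square$

**Proof of Corollary 4.2.** For each finite set $J$ of indices, take $x_J=\ln2+2\sum_{j\in J}\ln(j+1)$. Then

$$\sum_Je^{-x_J}\le\frac12\exp\Big(\sum_{j\ge1}(j+1)^{-2}\Big)<1.$$

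With $K=2$, inequality (3.3) gives

$$\mathbb E\|f-\hat f\|^2\le\inf_{\theta'}\Big[\|f-\theta'.\phi\|^2+\sum_j\tau_j^2\mathbf 1_{\{\theta'_j\ne0\}}\Big]+3\varepsilon^2.\tag{8.6}$$

We conclude with Maurey's sampling argument, used for the same purpose in [19]. Given $\theta$, define independent variables $\theta'_j$ as follows. If $|\theta_j|\ge\tau_j$, put $\theta'_j=\theta_j$. Otherwise, put $\theta'_j=\tau_j\operatorname{sign}(\theta_j)$ with probability $|\theta_j|/\tau_j$, and $\theta'_j=0$ with the remaining probability.

Then $\mathbb E\theta'_j=\theta_j$. Both $\operatorname{Var}(\theta'_j)$ and $\tau_j^2\,\mathbb P(\theta'_j\ne0)$ are at most $\min(\tau_j^2,\tau_j|\theta_j|)$. Averaging the bracket in (8.6) over $\theta'$ proves the claim. $\square$

**Proof of Corollary 4.4.** Write $\Psi=\|\cdot\|_{\mathcal L_1(\mathcal D^*)}$. Let $\Omega$ be the set of unit vectors $(u-h)/\|u-h\|$ with $u\in V$, $u\ne h$ and $\Psi(u)\le\Psi(h)$. We may assume that $\Omega$ is not empty. By (7.1) and (7.2), $\mathbb E\sup_\Omega W\le\sqrt{\kappa_m}$.

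Gordon's inequality (see [11, Theorem 3.2]) states that

$$\mathbb E\inf_{v\in\Omega}\|Av\|\ge\mathbb E\|G_M\|-\mathbb E\sup_\Omega W,$$

where $G_M$ is standard Gaussian in $\mathbb R^M$. Since $\mathbb E\|G_M\|\ge\sqrt{M-1}$, the right-hand side is at least $\sqrt{2z}$.

The infimum is a 1-Lipschitz function of $A$, so it is positive with probability at least $1-e^{-z}$. On that event, no other feasible point has a penalty as small as that of $h$. $\square$

### 8.3 Proof of the lower bound

We prove Proposition 5.1. Let $\mathbb H$ have an orthonormal basis $(e_w)$ indexed by the words $w$ of length less than $L$ over $\{-1,1\}$. The observation is a vector $y=f+\varepsilon g$. For $\omega\in\{-1,1\}^L$, write $\omega|l$ for its prefix of length $l$, and set

$$\phi_\omega=\sum_{l=1}^L3^{-l}\,\omega_l\,e_{\omega|l-1}.$$

**Convex penalties.** An estimator with a convex penalty is a proximal map, so it has the form $\Phi(y)$ with $\Phi$ 1-Lipschitz. Fix $t>0$, and put

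$$R_\omega(g)=\Phi(t\phi_\omega+\varepsilon g)-t\phi_\omega.$$

Let $\omega^l$ be $\omega$ with its $l$-th sign reversed. Write $t(\phi_\omega-\phi_{\omega^l})=\Delta u$, where $\Delta>0$ and $u=u_{\omega,l}$ is a unit vector.

Put $\xi=\langle g,u\rangle$ and $g'=g-2\xi u$, which is again standard Gaussian. The inputs $t\phi_\omega+\varepsilon g$ and $t\phi_{\omega^l}+\varepsilon g'$ differ by $(\Delta+2\varepsilon\xi)u$. On the event $\{-\Delta/(2\varepsilon)\le\xi\le0\}$, the Lipschitz property therefore gives

$$\langle R_\omega(g)-R_{\omega^l}(g'),u\rangle\le2\varepsilon\xi\le0,$$

and hence

$$\langle R_\omega(g),u\rangle^2+\langle R_{\omega^l}(g'),u\rangle^2\ge2\varepsilon^2\xi^2.$$

Take expectations, average over $\omega$, and use $u_{\omega^l,l}=-u_{\omega,l}$. As $t\to\infty$, we get for each $l$

$$2^{-L}\sum_\omega\mathbb E\langle R_\omega,u_{\omega,l}\rangle^2\ge\big(\tfrac12-o(1)\big)\varepsilon^2.\tag{8.7}$$

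The vector $u_{\omega,l}$ is the normalization of

$$\omega_le_{\omega|l-1}+\frac12\sum_{i=1}^{L-l}3^{-i}\omega_{l+i}\big(e_{\omega|l+i-1}-e_{\omega^l|l+i-1}\big),$$

which has norm at least one. For fixed $i$, each of the families $(e_{\omega|l+i-1})_l$ and $(e_{\omega^l|l+i-1})_l$ is orthonormal. So the map $\alpha\mapsto\sum_l\alpha_lu_{\omega,l}$ has norm at most $1+\sum_{i\ge1}3^{-i}=3/2$. By duality, $\sum_l\langle R,u_{\omega,l}\rangle^2\le\frac94\|R\|^2$ for every vector $R$.

Summing (8.7) over $l$ and letting $t\to\infty$ shows that the maximal risk is at least $\frac29L\varepsilon^2$.

**Least squares.** Let $f=t\phi_\omega$. The least squares estimator satisfies $\|\hat f-f\|^2\le2\varepsilon\langle g,\hat f-f\rangle$. It follows that $\|\hat f-f\|\le2\varepsilon\max_{l\le L}Z_l$, where $Z_l$ is the largest norm of the projection of $g$ on $\operatorname{span}(\phi_\omega,\phi_{\omega'})$, over all $\omega'$ that first differ from $\omega$ at position $l$.

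Such a span lies in the sum of two spaces. The first does not depend on $\omega'$ and has dimension at most three: it is spanned by the terms of $\phi_\omega$ before level $l$ (summed), its term at level $l$, and its terms after level $l$ (summed). The second is the line spanned by the tail $\sum_{j>l}3^{-j}\omega'_je_{\omega'|j-1}$.

For $l<L$, this tail has norm at least $3^{-l-1}$, and its term of index $l+i$ involves one of $2^{i-1}$ basis vectors. For $l=L$ it vanishes. Thus

$$\mathbb EZ_l\le\sqrt3+\sum_{i\ge1}3^{1-i}\sqrt{2i\ln2},$$

which is an absolute constant. Each $Z_l$ is a 1-Lipschitz function of $g$. Gaussian concentration and a union bound give $\mathbb E\max_lZ_l^2\le C\ln(2L)$. $\square$

## References

[1] D. Amelunxen, M. Lotz, M. McCoy and J. Tropp. Living on the edge: phase transitions in convex programs with random data. *Information and Inference*, 2014.

[2] F. Aurenhammer, F. Hoffmann and B. Aronov. Minkowski-type theorems and least-squares clustering. *Algorithmica*, 1998.

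[3] P. Bellec. The noise barrier and the large signal bias of the Lasso and other convex estimators. Preprint, 2018.

[4] P. Bellec, G. Lecué and A. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. *Annals of Statistics*, 2018.

[5] P. Bellec and A. Tsybakov. Bounds on the prediction error of penalized least squares estimators with convex penalty. In *Modern Problems of Stochastic Analysis and Statistics*, Springer, 2017.

[6] P. Bickel, Y. Ritov and A. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. *Annals of Statistics*, 2009.

[7] L. Birgé and P. Massart. Gaussian model selection. *Journal of the European Mathematical Society*, 2001.

[8] Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. *Communications on Pure and Applied Mathematics*, 1991.

[9] R.-D. Buhai, J. Ding and S. Tiegel. Computational-statistical gaps for improper learning in sparse linear regression. *COLT*, 2024.

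[10] G. Chandrasekaran, R. Meka and K. Stavropoulos. Sparse linear regression is easy on random supports. arXiv:2511.06211.

[11] V. Chandrasekaran, B. Recht, P. Parrilo and A. Willsky. The convex geometry of linear inverse problems. *Foundations of Computational Mathematics*, 2012.

[12] D. Dai, P. Rigollet and T. Zhang. Deviation optimal learning using greedy Q-aggregation. *Annals of Statistics*, 2012.

[13] A. Dalalyan, M. Hebiri and J. Lederer. On the prediction performance of the Lasso. *Bernoulli*, 2017.

[14] J. Kelner, F. Koehler, R. Meka and D. Rohatgi. On the power of preconditioning in sparse linear regression. arXiv:2106.09207.

[15] J. Kelner, F. Koehler, R. Meka and D. Rohatgi. Feature adaptation for sparse linear regression. arXiv:2305.16892.

[16] G. Leung and A. Barron. Information theory and mixing least-squares regressions. *IEEE Transactions on Information Theory*, 2006.

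[17] P. Massart and C. Meynet. An ℓ₁-oracle inequality for the Lasso. INRIA Research Report 7356, 2010.

[18] D. Donoho, I. Johnstone, J. Hoch and A. Stern. Maximum entropy and the nearly black object. *Journal of the Royal Statistical Society B*, 1992.

[19] P. Rigollet and A. Tsybakov. Exponential screening and optimal rates of sparse estimation. *Annals of Statistics*, 2011.

[20] S. Oymak and B. Hassibi. Sharp MSE bounds for proximal denoising. *Foundations of Computational Mathematics*, 2016.

[21] Y. Traonmilin, R. Gribonval and S. Vaiter. A theory of optimal convex regularization for low-dimensional recovery. *Information and Inference*, 2024.

[22] Y. Zhang, M. Wainwright and M. Jordan. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. *COLT*, 2014.

[23] Y. Zhang, M. Wainwright and M. Jordan. Optimal prediction for sparse linear models? Lower bounds for coordinate-separable M-estimators. *Electronic Journal of Statistics*, 2017.

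[24] M. Talagrand. Transportation cost for Gaussian and other product measures. *Geometric and Functional Analysis*, 1996.
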